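# Homotopy self-equivalences of 4-manifolds beyond odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Kreck computed the group of homotopy self-equivalences of a closed oriented 4-manifold whose fundamental group has odd order. We determine this group, up to extensions, for every finite or one-ended fundamental group π. For finite π, the subgroup acting trivially on the 2-type has order $2^{r\chi+e}$, where $r=\#\{g:g^2=1\}$, χ is the Euler characteristic, and $e$ is a stable invariant. We evaluate $e$ when the Sylow 2-subgroup is cyclic or quaternion. For a large class of infinite groups we find a new direct summand, $H_7(\pi;\mathbb F_2)$. We also answer a question of Hambleton and Kreck about their braid.

## 1. Introduction

Let $M$ be a closed, connected, oriented, based topological (for example, smooth) 4-manifold with $\pi=\pi_1M\ne1$. Put $\Lambda=\mathbb Z\pi$ and $A=\pi_2M$. Let $c:M\to B$ be the Postnikov 2-type, regarded as an inclusion, with $k$-invariant $k\in H^3(\pi;A)$. Let $\mu\in H_4(\pi)$ be the image of $[M]$, and let $w\in H^2(B;\mathbb F_2)$ restrict to $w_2(M)$. For a module $Y$, write $Y/2=Y\otimes\mathbb F_2$, and write $Y_\pi$ for the coinvariants. Set
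$$V=\ker(w:A/2\to\mathbb F_2).$$

Let $\operatorname{Aut}_\bullet(M)$ be the group of based homotopy classes of orientation-preserving self-equivalences. Its image in $\operatorname{Aut}_\bullet(B)$ is the stabilizer of $c_*[M]$, by [HK88, Lemma 1.3] and [BB, §3]. So there is an exact sequence
$$1\to\mathcal K(M)\to\operatorname{Aut}_\bullet(M)\to\operatorname{Aut}_\bullet(B,c_*[M])\to1.\tag{1}$$
The group $\operatorname{Aut}_\bullet(B)$ is an extension of $\operatorname{Aut}(\pi,A,k)$ by $H^2(\pi;A)$ [Mø]. Our subject is the kernel $\mathcal K(M)$.

### Previous results

Cochran and Habegger [CH] treated simply connected manifolds. For $|\pi|$ odd, Hambleton and Kreck [HK04, Theorem A and erratum] proved that (1) splits and that
$$\mathcal K(M)\cong\ker\big(w:H_2(M;\mathbb F_2)\to\mathbb F_2\big).\tag{2}$$
For general π, their braid exhibits $\mathcal K(M)$ as the image of a relative bordism group, without computing it. Hambleton and Sözer [HS] generalized the braid to higher dimensions and higher homotopy groups. Pamuk computed $\operatorname{Aut}_\bullet(M)$ for free and surface groups [Pa08], and for the non-orientable manifold $\mathbb{RP}^2\times S^2$ [Pa26]. Cha [Cha] used involutions in π to detect homologically trivial homeomorphisms that are not homotopic to the identity. I know of no earlier general computation for groups of even order.

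### New results

Assume from now on that π is finite or one-ended. Let Γ be Whitehead's functor, with universal quadratic map γ. Then $\pi_3M=\Gamma A/\mathbb Z\lambda$, where λ is the image of $[\widetilde M]$ for finite π, and $\lambda=0$ otherwise. We use the following constructions, which are justified in §3.

* For $a\in A$ with $w(a)=0$, the *pinch map* $p_a$ is $M\to M\vee S^4\xrightarrow{\mathrm{id}\vee a\eta^2}M$.
* The homomorphism $\nu:\Gamma A\to V$, $\gamma(a)\mapsto(1+w(a))a$, induces $\nu:H_4(B,M;\mathbb F_2)=(\pi_3M/2)_\pi\to V_\pi$.
* Each $x\in H^1(\pi;A)$ gives a loop $\theta_x:B\times S^1\to B$ of self-maps. Put $B_x=B\cup_{\theta_x}(B\times D^2)$ and
$$\partial x=\theta_{x*}(c_*[M]\times[S^1])\in H_5(B)\cong H_1(\pi;\pi_3M).$$
* Call $(x,e)$ *admissible* if $w_*x=0$ in $H^1(\pi;\mathbb F_2)$ and $e\in H_6(B_x)$ maps to $c_*[M]\times[D^2]\in H_6(B_x,B)$. Then $w$ extends over $B_x$. The dual of $Sq^2+w$ sends $e$ to a class $Sq_w(e)$ in the subgroup $H_4(B,M;\mathbb F_2)$ of $H_4(B_x,M;\mathbb F_2)$.

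**Theorem 1.** *If π is finite or one-ended, there is a central extension*
$$0\to V_\pi/R\xrightarrow{a\mapsto p_a}\mathcal K(M)\to\operatorname{coker}\big(\partial:H^1(\pi;A)\to H_1(\pi;\pi_3M)\big)\to0,$$
*where $R=\{\nu Sq_w(e):(x,e)\text{ admissible}\}$. The subgroup $R$ maps to zero in $H_2(M;\mathbb F_2)$.*

For finite π, put $r=\#\{g\in\pi:g^2=1\}$, $h_i=\dim H_i(\pi;\mathbb F_2)$ and $\chi=\chi(M)$. Let $\epsilon=0$ if $\widetilde M$ is spin, and $\epsilon=1$ otherwise. Choose a finite 2-complex with fundamental group π and second homotopy group $J$. Let $R(\pi)$ be the image of
$$H_2(\pi;\Gamma J)\xrightarrow{\gamma(a)\mapsto a}H_2(\pi;J/2)\cong H_5(\pi;\mathbb F_2)\xrightarrow{Sq^2_*}H_3(\pi;\mathbb F_2).$$

**Theorem 2.** *Let π be finite. Then $\mathcal K(M)$ is a finite 2-group, and the following hold.*

*(a) The integer $\log_2|\mathcal K(M)|-r\chi$ depends only on $(\pi,\mu,\epsilon)$.*

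*(b) If $\mu=0$, the terms of Theorem 1 are given algebraically as follows.*

* *$\dim V_\pi=\chi-2+2h_1-h_2+h_3+\epsilon(h_1-1)$.*
* *$R$ maps isomorphically onto the subgroup $k\cap R(\pi)\cong R(\pi)$ of $(A/2)_\pi$.*
* *$H_2(\pi;A)/(k\cap H_5(\pi))\cong\mathbb Z/|\pi|$. If $m$ represents a generator, then $\operatorname{im}\partial$ is the image of*
$$H^1(\pi;A)\xrightarrow{\cap m}H_1(\pi;A\otimes A)\xrightarrow{\text{Whitehead product}}H_1(\pi;\pi_3M).$$

*(c) If the Sylow 2-subgroup $S\neq1$ is cyclic or generalized quaternion, then $R=0$ and $\partial=0$. Moreover,*
$$\log_2|\mathcal K(M)|=\begin{cases}r\chi&S\text{ cyclic},\\ r\chi+h_1+\epsilon(h_1-1)&S\text{ quaternion}.\end{cases}$$

For example, $|\mathcal K(M)|=4^{\chi}$ whenever π is cyclic of even order. By (a), formula (2) fails for every group of even order once enough copies of $S^2\times S^2$ are added.

**Theorem 3.** *Suppose that π has no element of order 2 and that $H^i(\pi;\mathbb Z\pi)=0$ for $i=1,2,3$. Then*
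$$\mathcal K(M)\cong V_\pi\oplus H_7(\pi;\mathbb F_2).$$

For finite π this is (2). The theorem also covers all finitely presented duality groups of dimension at least 4, such as $\mathbb Z^n$ for $n\ge4$.

**Theorem 4.** *There is a smooth spin 4-manifold with $\pi=\mathbb Z/2$ for which $\mathcal K(M)$ is nonabelian of order 16. Hence the map $\widehat\Omega^{Spin}_5(B,M)\to\operatorname{Aut}_\bullet(M)$ in the Hambleton–Kreck braid need not be a homomorphism.*

This answers the question in [HK04, Remark 2.12].

Two things are not claimed. We do not decide whether (1) splits in the new cases. For general $\mu\ne0$, the constant in Theorem 2(a) is determined by Theorem 1, but we give no closed formula for it.

## 2. Quadratic functors

For a torsion-free group $Y$, identify $\Gamma Y$ with the symmetric tensors, so that $\gamma(a)=a\otimes a$ and $[a,b]=a\otimes b+b\otimes a$. Let $0\to X\to F\to Y\to0$ be an exact sequence of torsion-free groups. Then $\Gamma F$ has a natural filtration with quotients $\Gamma X$, $X\otimes Y$ and $\Gamma Y$. There are also the natural Koszul exact sequences
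$$0\to\Gamma X\to X\otimes F\to\wedge^2F\to\wedge^2Y\to0,\qquad 0\to\wedge^2X\to X\otimes F\to S^2F\to S^2Y\to0.\tag{3}$$
These facts are checked on a basis in the finitely generated case, and pass to direct limits.

Let $0\to J\to C_2\to C_1\to C_0\xrightarrow{\varepsilon}\mathbb Z\to0$ be exact, with each $C_i$ free over Λ. Put $Z_1=\ker(C_1\to C_0)$. The map $S^2C_0\to C_0$, $ab\mapsto\varepsilon(a)b+\varepsilon(b)a$, has kernel $S^2(\ker\varepsilon)$ and cokernel $\mathbb F_2$. Splicing with (3) gives an exact sequence
$$0\to\Gamma J\to J\otimes C_2\to\wedge^2C_2\to Z_1\otimes C_1\to S^2C_1\to S^2C_0\to C_0\to\mathbb F_2\to0.\tag{4}$$

Let $F=\Lambda^n$, with its π-invariant $\mathbb Z$-basis. An unordered pair of distinct basis elements has nontrivial stabilizer exactly when it is $\{e,te\}$ for an involution $t$. Hence, as in [HK88, §2],
$$\Gamma F\cong(\text{free})\oplus\bigoplus_{t\text{ involution}}\mathbb Z[\pi/\langle t\rangle]^n.\tag{5}$$
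For finite π it follows that $H_1(\pi;\Gamma F)=\mathbb F_2^{(r-1)n}$ and $H_2(\pi;\Gamma F)=\widehat H_0(\pi;\Gamma F)=0$. If π has no involutions, then $\Gamma F$, $S^2F$ and $\wedge^2F$ are free.

**Lemma 2.1.** *If π has no involutions, then $H_1(\pi;\Gamma J)\cong H_7(\pi;\mathbb F_2)$. Moreover, the map $\Gamma J\to J/2$, $\gamma(a)\mapsto a$, factors through the free module $J\otimes C_2$.*

*Proof.* The six middle terms of (4) are free, which proves the first claim.

Suppose that $0\to X\to F\xrightarrow{d}Y\to0$ is exact, with $F$ free over Λ and $Y$ torsion-free. Suppose also that $\beta_Y:Y\otimes Y\to Y/2$ is equivariant and satisfies $\beta_Y(y,y)=y$. Coordinatewise multiplication gives such a map $\beta_F$ for $F$.

The difference $d\beta_F-\beta_Y(d\otimes d)$ is alternating. Since $\wedge^2F$ is free, it lifts to $\psi:\wedge^2F\to F/2$. Then $\beta=\beta_F-\psi$ satisfies $\beta(y,y)=y$ and $d\beta=\beta_Y(d\otimes d)$. So β maps $X\otimes F$ into $X/2$.

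Start with multiplication on $Y=\mathbb Z$ and apply this step three times. The result is a map $J\otimes C_2\to J/2$ sending $a\otimes a$ to $a$. ∎

Finally, let $C_*$ be the Λ-chain complex of a finite 4-dimensional CW model of $M$. Put $J=\ker d_2$ and $Y=C_2/dC_3$. As in [HK88, §2], there is an exact sequence
$$0\to J\to A\oplus C_2\to Y\to0,\qquad j\mapsto([j],j),\quad(a,y)\mapsto a-[y].\tag{6}$$
The group $A$ is torsion-free, because $H_3(\widetilde M;\mathbb F_p)=H^1_c(\widetilde M;\mathbb F_p)=0$ for every prime $p$. The group $Y$ is an extension of $dC_2$ by $A$, so it is torsion-free too.

## 3. Proof of Theorem 1

### 3.1. A relative bordism group

Let $X$ be a space with a map $w:X\to K(\mathbb F_2,2)$. A *structure* on an oriented manifold $N\to X$ is a homotopy between $w_2(N)$ and the pullback of $w$. Write $\Omega_*$ for topological bordism with such structures. Its coefficients in degrees 0, 1, 2 are $\mathbb Z$, $\mathbb F_2\eta$, $\mathbb F_2\eta^2$. In the Atiyah–Hirzebruch spectral sequence, the differentials $d_2$ from rows 0 and 1 are dual to $Sq^2+w$ [Te, p. 751].

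**Lemma 3.1.** *Let $X$ be a connected complex of dimension at most 4 with a class $w$, and define $\pi,A,B,V,\nu$ as for $M$. Suppose that $A$ is torsion-free, that $H_3(\widetilde X)=0$, and that $H_4(\widetilde X)\to H_4(\widetilde B)=\Gamma A$ is injective with image in $\ker\nu$. Then $T(X):=\Omega_5(B,X)$ fits into a natural exact sequence*
$$H_2(\pi;\pi_3X)\to V_\pi\xrightarrow{\iota}T(X)\to H_1(\pi;\pi_3X)\to0.$$
*Here $H_1(\pi;\pi_3X)=H_5(B,X)$ and $\ker\iota=\nu Sq_w(H_6(B))$.*

*Proof.* The groups $H_q(\widetilde B,\widetilde X)$ vanish for $q\le3$ and $q=5$. They equal $\pi_3X$ for $q=4$ and $H_6(\widetilde B)$ for $q=6$. Therefore $H_5(B,X)=H_1(\pi;\pi_3X)$, and the cokernel of $H_6(\widetilde B)\to H_6(B,X)=H_6(B)$ is $H_2(\pi;\pi_3X)$. The bordism spectral sequence gives the exact sequence
$$H_6(B)\xrightarrow{Sq_w}(\pi_3X/2)_\pi\xrightarrow{\eta}T(X)\to H_5(B,X)\to0.$$

It remains to show that ν identifies the cokernel of $Sq_w:H_6(\widetilde B)\to\Gamma A/2$ with $V$. By taking direct limits we may assume that $A$ is finitely generated. Then $H^*(K(A,2);\mathbb F_2)$ is polynomial on classes $x_i$ of degree 2.

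If $w|_A=0$, then $Sq^2$ kills the squares and sends the mixed products to independent elements. Otherwise take $w=x_0$. For $0<i<j$, the operation $Sq^2+w$ acts by
$$x_0^2\mapsto x_0^3,\qquad x_i^2,\ x_0x_i\mapsto x_0x_i^2,\qquad x_ix_j\mapsto x_i^2x_j+x_ix_j^2+x_0x_ix_j.$$
In both cases its kernel is $\{\phi^2+w\phi:\phi\in H^2\}$. Since $\langle\phi^2+w\phi,\gamma(a)\rangle=\phi(\nu\gamma(a))$, the claim follows. ∎

The lemma applies to 2-complexes, and it applies to $M$. Indeed, for one-ended π we have $H_3(\widetilde M)=H_4(\widetilde M)=0$. For finite π, the tensor λ is the inverse of the intersection form, of rank $|\pi|\chi-2>0$, and Wu's formula gives $\nu(\lambda)=0$.

### 3.2. Self-maps over B

Let $h:X\times I\to B$ be a homotopy that starts at the inclusion and ends in $X$. Define a homomorphism
$$h_\#:\Omega_4(X)\to T(X),\qquad[N,u]\mapsto[N\times I,\,h\circ(u\times\mathrm{id})],$$
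extending the structure from $N\times0$. Since $(B,X)$ is 3-connected, $h_\#$ vanishes on classes that factor through a 2-complex.

Let $\mathcal L$ be the set of homotopy classes of pairs $(f,h)$, where $f:M\to M$ is a based map and $h$ is a based homotopy from $c$ to $cf$. Base points can be ignored here, because the fibre of $c$ is 2-connected. Fix a structure σ on $M$, and put $\Phi(f,h)=h_\#[M]$.

The next lemma is essentially [HK04, Lemma 2.11]. We include a proof by the method of that paper.

**Lemma 3.2.** *The map $\Phi:\mathcal L\to T(M)$ is a bijection.*

*Proof.* Given a representative $W$ of a class in $T(M)$, let $W'=W\sqcup(M\times I)$. Put $\partial_0=M\times0$, and let $\partial_1$ be the rest of the boundary. Interior surgery makes $(W',\partial_0)$ 1-connected. The obstructions to compressing $W'$ into $M$ relative to $\partial_1$ lie in
$$H^i(W',\partial_1;\pi_i(B,M))\cong H_{5-i}(W',\partial_0;\pi_i(B,M)),\qquad i\ge4.$$
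These groups vanish. The compression restricts on $\partial_0$ to a pair $(f,h)$. It also provides a bordism showing that $\Phi(f,h)=[W]$, up to a universal sign. So Φ is onto.

Suppose that $\Phi(f,h)=\Phi(f',h')$. Glue $h$ and $h'$ at their initial ends to obtain a null-bordant cylinder $U\to B$. Thus there is $W^6\to B$ with $\partial W=U\cup P$, where $P$ maps into $M$. Interior surgery on spheres of dimension at most 2 makes $W\to B$ an isomorphism on $\pi_0,\pi_1,\pi_2$. Then $(W,U)$ is 2-connected. The obstructions to compressing $W$ relative to $P$ lie in $H_{6-i}(W,U;\pi_i(B,M))=0$ for $i\ge4$. Hence $U$ compresses into $M$ relative to its ends, which means that $(f,h)=(f',h')$ in $\mathcal L$. ∎

Let $b:T(M)\to\Omega_4(M)$ be the boundary map.

Every $f$ occurring in $\mathcal L$ is an orientation-preserving equivalence. For finite π, this holds because $\tilde f$ is the identity on $H_2(\widetilde M)\neq0$. For one-ended π, Whitehead's theorem shows that $f$ is an equivalence. By Lemma 3.2, the integers $\deg f-1=\deg b\Phi(f,h)$ form a subgroup of $\mathbb Z$. It lies in $\{0,-2\}$, so it is zero. It follows also that $H_5(B)=H_5(B,M)$.

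Thus $\mathcal L$ is a group under $(f,h)(g,h')=(fg,\,h'*(h\circ g))$. Cutting the cylinder in the middle gives
$$\Phi\big((f,h)(g,h')\big)=\Phi(f,h)+\Phi(g,h')+h_\#\big(b\Phi(g,h')\big).\tag{7}$$
The last term maps to zero in $H_5(B,M)$, since $b\Phi(g,h')$ has degree zero. So $\mathcal L\to H_1(\pi;\pi_3M)$ is a surjective homomorphism.

The pinch map $p_a$ has a homotopy $h$ that is stationary outside a disc. Its image under Φ is the Hurewicz image of $\gamma(a)\circ\eta\in\pi_4M\cong\pi_5(B,M)$, which is $\iota(a)$. The last term of (7) vanishes if either factor is a pinch map. For the first factor, this is because degree-zero classes come from the complement of a disc. For the second, it is because $b\iota(a)$ comes from $S^2$. We obtain a central extension
$$0\to\iota(V_\pi)\to\mathcal L\to H_1(\pi;\pi_3M)\to0.\tag{8}$$

### 3.3. Forgetting the homotopy

The kernel of the surjection $\mathcal L\to\mathcal K(M)$ consists of the pairs $(\mathrm{id},\theta)$, with
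$$\theta\in\pi_1\operatorname{Map}_\bullet(M,B)=\pi_1\operatorname{Map}_\bullet(B,B)=H^1(M,*;A).$$
This is the group of derivations $\pi\to A$. Inner derivations give loops that contract through unbased maps. Hence
$$\delta(x)=(\theta_x)_\#[M]\in T(M)$$
is defined for $x\in H^1(\pi;A)$, and it maps to $\partial x$. For a map $u:X\to X'$ inducing the identity on π and compatible with $w$, naturality of $H^1$ gives
$$u_*(\theta_x)_\#=(\theta_{u_*x})_\#\,u_*.\tag{9}$$

Taking the quotient of (8) gives the extension in Theorem 1, with
$$R=\{v:p_v\simeq\mathrm{id}\}=\iota^{-1}(\operatorname{im}\delta).$$
We now identify this subgroup.

Suppose that $\iota(v)=\delta(x)$. Since $\theta_x^*w=w\times1+w_*x\times[S^1]^*$, we have
$$b\delta(x)=[M,\sigma+w_*x]-[M,\sigma].$$
Taking the transverse preimage of a framed circle in $M$ defines a map $\Omega_4(M)\to\Omega_1=\mathbb F_2$. Its value on $b\delta(x)$ is the value of $w_*x$ on that circle. It vanishes on $b\iota(v)$, which comes from a sphere missing the circle. Therefore $w_*x=0$, and so $b\iota(v)=0$.

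The term $E^2_{2,2}=H_2(M;\mathbb F_2)$ receives no nonzero differential, by Wu's formula and because $H_5(M)=0$. The class $b\iota(v)$ is represented there by the Hurewicz image of $v$. So that image is zero.

Now fix $x$ with $w_*x=0$. Then $w$ extends over $B_x$, and σ extends to a structure on $M\times D^2\to B_x$ whose boundary represents $\delta(x)$. An admissible $e$ exists exactly when $\partial x=0$, that is, when $\delta(x)\in\operatorname{im}\iota$. Assume this.

The kernel of $H_4(B,M;\mathbb F_2)\to H_4(B_x,M;\mathbb F_2)$ consists of the classes $\theta_{x*}(y\times[S^1])$ with $y\in H_3(B;\mathbb F_2)$. Each such $y$ equals $\alpha\cap c_*[M]$ for some $\alpha\in H^1(\pi;\mathbb F_2)$. The corresponding class is $\alpha\cap\partial x=0$. So this map is injective.

Write $\delta(x)=u\eta$ with $u\in\pi_4(B,M)$. This class is represented by $D^4\times S^1\to D^4\xrightarrow{u}B$, with the nonbounding spin structure on $S^1$. Glue to $M\times D^2$ a bordism from its boundary to this representative, and then glue on $D^4\times D^2$. The result is an oriented 6-manifold $(W,\partial W)\to(B_x,M)$ in which $w_2(W)+w$ is dual to $D^4\times0$. Wu's formula gives
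$$\langle Sq^2q+wq,[W]\rangle=\langle q,u\rangle\qquad\text{for }q\in H^4(B_x,M;\mathbb F_2).$$

Thus $e_0=[W]\in H_6(B_x,M)=H_6(B_x)$ is admissible, and $Sq_w(e_0)=u$. The admissible classes form the coset $e_0+H_6(B)$. By Lemma 3.1, their values $\nu Sq_w(e)$ make up exactly $\iota^{-1}(\delta(x))$. This proves Theorem 1. ∎

## 4. Two-complexes

**Lemma 4.1.** *Let $K$ be a finite 2-complex with fundamental group π and $J=\pi_2K$. Let $w$ be pulled back from $B\pi$, so that $V=J/2$.*

*(i) If $w=0$, then $\ker\iota=k\cap R(\pi)$.*

*(ii) If π has no involutions, then ι is split injective.*

*Proof.* The groups $\Omega_*(B,K)$ and $\Omega_*(B\pi,K)$ are the homotopy groups of the homotopy orbits of
$$E=MSpin\wedge(\widetilde B/\widetilde K)\qquad\text{and}\qquad E'=MSpin\wedge(E\pi/\widetilde K),$$
with π-actions twisted by $w$. Here $MSpin$ is the topological spin bordism spectrum.

The first homotopy groups of $E$ are $\pi_4E=\Gamma J$ and $\pi_5E=J/2$, by Lemma 3.1 for $\widetilde K$. The space $E\pi/\widetilde K$ is homotopy equivalent to a wedge of 3-spheres, so $\pi_qE'=J\otimes\Omega_{q-3}$. The natural map $E\to E'$ sends $\gamma(a)$ to $a\eta$, and $\gamma(a)\eta$ to $a\eta^2$. It is therefore ν on $\pi_4$ and an isomorphism on $\pi_5$.

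(i) The kernel of ι is the image of $d_2:H_2(\pi;\pi_4E)\to H_0(\pi;\pi_5E)$. By naturality, this differential is $\nu_*$ followed by the corresponding differential for $E'$. The Postnikov filtration of $E'$ is induced by that of $MSpin$. So the latter differential is the Atiyah–Hirzebruch differential
$$Sq^2_*:H_5(B\pi,K;\mathbb F_2)\to H_3(B\pi,K;\mathbb F_2)=(J/2)_\pi.$$
Its source is $H_5(\pi;\mathbb F_2)$, and $k\cap$ is the inclusion of $H_3(\pi;\mathbb F_2)$ in its target.

(ii) By Lemma 2.1, ν factors through a free module $F$. Let $E''$ be the pullback of
$$\tau_{[4,5]}E'\to\Sigma^4H(J/2)\leftarrow\Sigma^4HF,$$
where τ denotes Postnikov truncation. The factorization gives an equivariant map $E\to E''$ that is an isomorphism on $\pi_5$. Since $\pi_4E''=F$ is free, $\pi_5(E''_{h\pi})=(J/2)_\pi$. The induced map $T(K)\to(J/2)_\pi$ is a retraction of ι. ∎

## 5. Proof of Theorem 2

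In this section π is finite.

### 5.1. There is no odd torsion

We use the trace argument of Bauer and Teichner; see [HK04, Lemma 4.7]. Localize at an odd prime $p$ dividing $|\pi|$. The six middle terms of (4) become projective and the last term vanishes. So $\Gamma J$ is cohomologically trivial.

In (6), the dual $Y^*$ is also a third syzygy of $\mathbb Z$. Hence $\Gamma Y\cong\Gamma(Y^*)^*$ is cohomologically trivial, and $J\otimes Y$ has the Tate homology of $\mathbb Z$. The filtration of $\Gamma(A\oplus C_2)$ now gives $H_1(\pi;\Gamma A)\cong H_1(\pi)$ at $p$.

The intersection form defines a map $\Gamma A\to\mathbb Z$ sending λ to $|\pi|\chi-2$, which is a unit at $p$. So $\Gamma A\cong\mathbb Z\oplus\pi_3M$ at $p$, and $H_1(\pi;\pi_3M)$ has no $p$-torsion. Thus this group and $\mathcal K(M)$ are finite 2-groups.

### 5.2. Stabilization and part (a)

**Lemma 5.1.** *Let $N$ be a closed simply connected 4-manifold with $b_2(N)=n>0$. Then $V(M)_\pi\to V(M\#N)_\pi$ is injective and carries $R(M)$ onto $R(M\#N)$. Moreover,*
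$$H_1(\pi;\pi_3(M\#N))\cong H_1(\pi;\pi_3M)\oplus\mathbb F_2^{(r-1)n},\qquad\partial_{M\#N}=(\partial_M,0).$$

*Proof.* The complex $Z=M\vee N$ has $\pi_2Z=A\oplus F$ with $F=\Lambda^n$, and it satisfies the hypotheses of Lemma 3.1. The collapse $M\#N\to Z$ identifies the 2-types. On $\pi_3$ it is onto with kernel Λ. It therefore induces isomorphisms on the finite groups $H_i(\pi;\pi_3)$ for $i=1,2$. By Lemma 3.1, $T(M\#N)\cong T(Z)$.

Next,
$$\pi_3Z=\pi_3M\oplus(A\otimes F)\oplus\Gamma F/\Lambda\lambda_N.$$
The element $\lambda_N\in\Gamma H_2(N)$ is primitive. So $\Lambda\lambda_N$ splits off the free summand $\Lambda\otimes\Gamma H_2(N)$ of $\Gamma F$. By (5), the inclusion $M\to Z$ is an isomorphism on $H_2(\pi;\pi_3)$, and it adds the summand $\mathbb F_2^{(r-1)n}$ to $H_1(\pi;\pi_3)$.

The inclusion $V(M)\to V(Z)$ splits. This is clear if $w|_A=0$. Otherwise its cokernel is the free $\mathbb F_2\pi$-module $F/2$. Lemma 3.1 now shows that $i:T(M)\to T(Z)$ is injective.

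Finally, $H^1(\pi;A\oplus F)=H^1(\pi;A)$, and $[M\#N]=[M]+[N]$ in $\Omega_4(Z)$. We have $(\theta_x)_\#[N]=0$, because $H^1(N,*;A\oplus F)=0$. By (9), $\delta_{M\#N}=i\delta_M$. The assertions about $R$ and ∂ follow. ∎

We use the following case of Kreck's stable classification [Kr, Theorem C]; see also [KPT]. Two oriented 4-manifolds with group π, non-spin universal covers and the same class in $\Omega_4^{STOP}(B\pi)=H_4(\pi)\oplus\Omega_4^{STOP}$ become homeomorphic over $B\pi$ after adding copies of $S^2\times S^2$. Consequently,
$$\mu(M)=\mu(M')\ \Longrightarrow\ M\#N\cong M'\#N'\ \text{ for some simply connected }N,N'.\tag{10}$$

By Lemma 5.1 and (10), the numbers
$$|R|,\qquad\log_2|\operatorname{coker}\partial|-(r-1)\chi,\qquad\dim(A/2)_\pi-\chi$$
depend only on $(\pi,\mu)$. If $\epsilon=0$, then $V=A/2$. If $\epsilon=1$, then $V(M\#N)\cong V(M)\oplus F/2$, so $\dim V_\pi-\chi$ is unchanged by stabilization. Part (a) now follows from Theorem 1.

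### 5.3. Part (b)

**The dimension of $V_\pi$.** This step only uses that μ vanishes modulo 2. Consider the exact sequence
$$H_3(M;\mathbb F_2)\to H_3(\pi;\mathbb F_2)\xrightarrow{k\cap}(A/2)_\pi\to H_2(M;\mathbb F_2)\to H_2(\pi;\mathbb F_2)\to0.\tag{11}$$
The first map has image $H^1(\pi;\mathbb F_2)\cap\mu=0$. Since $\dim H_2(M;\mathbb F_2)=\chi-2+2h_1$, this settles the case $\epsilon=0$.

For $\alpha,\beta\in H^1(\pi;\mathbb F_2)$ we have $\langle\alpha\beta w,[M]\rangle=\langle\alpha^2\beta^2,\mu\rangle=0$. So $\alpha w=0$ in $H^3(M;\mathbb F_2)$. In the cohomology spectral sequence of $\widetilde M\to M$, the term $E_2^{1,2}$ receives no differentials, so $\alpha w=0$ there too. Dually, $w_*:H_1(\pi;A/2)\to H_1(\pi;\mathbb F_2)$ is zero. For $\epsilon=1$ we obtain the exact sequence
$$0\to H_1(\pi;\mathbb F_2)\to V_\pi\to(A/2)_\pi\to\mathbb F_2\to0,$$
which gives the formula.

**The subgroup $R$.** Embed a finite 2-complex $K$ with group π in $\mathbb R^5$, and let $M_0$ be the boundary of a regular neighbourhood. By Lemma 5.1 and (10), it suffices to treat the spin manifold $M_0$. The projection $\rho:M_0\to K$ is 2-connected, so it has a homotopy section $s$. With the bounding spin structure, $\rho_*[M_0]=0$ in $\Omega_4(K)$.

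By (9), $\rho_*\delta=0$. Hence $\rho_*R\subset\ker\iota_K$. By Theorem 1 and (11), every element of $R$ has the form $k\cap y$ with $y\in H_3(\pi;\mathbb F_2)$. Applying $\rho_*$ and Lemma 4.1(i) gives $y\in R(\pi)$. Conversely, $s_*(\ker\iota_K)\subset R$. So $R=k\cap R(\pi)$.

**The map ∂.** We use hyperhomology of π. Put $D=\tau_{\le2}C_*\widetilde M\simeq\tau_{\le2}C_*\widetilde B$. Then
$$H_4(\pi;D)=\operatorname{coker}\big(H_4\widetilde M\to H_4M\big)=\mathbb Z/|\pi|,$$
generated by $[M]$. Since $\mu=0$, the triangle $A[2]\to D\to\mathbb Z$ identifies this group with $H_2(\pi;A)/(k\cap H_5(\pi))$. Multiplying $m$ by an integer prime to $|\pi|$, we may assume that it represents $[M]$. Then $m$ is the image of a lift $\hat m\in H_4(\pi;\tau_{\ge2}C_*\widetilde B)$ of $c_*[M]$.

Model $\widetilde B$ as an equivariant principal bundle over $E\pi$ with abelian group $G=K(A,2)$. The loop $\theta_x$ is translation by a loop of equivariant maps $E\pi\to G$. On chains, that loop gives a class $\hat x\in H^{-1}(\pi;\widetilde C_*G)$ lifting $\pm x\in H^{-1}(\pi;A[2])$. Thus $\partial x$ is the image of $\hat x\cap\hat m$ under the action
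$$\widetilde C_*G\otimes\tau_{\ge2}C_*\widetilde B\to C_*\widetilde B.$$

Below degree 6, the only homology of the source is $A\otimes A$ in degree 4. So its fifth hyperhomology is $H_1(\pi;A\otimes A)$, and there $\hat x\cap\hat m=\pm x\cap m$. The action induces the Pontryagin product $A\otimes A\to\Gamma A$, which is $a\otimes b\mapsto[a,b]$. This proves (b).

### 5.4. Part (c)

Let $I\subset\Lambda$ be the augmentation ideal and Σ the sum of the group elements, so that $I^*=\Lambda/\mathbb Z\Sigma$. The surjection $\Gamma\Lambda\to\Lambda$, $\gamma(a)\mapsto\varepsilon(a)a$, has kernel $\Gamma I$. Hence, as in [HK88],
$$\Gamma\Lambda\cong\Gamma I\oplus\Lambda.\tag{12}$$

**Step 1: the case $\pi=S$.** We show that $R=0$, that $\partial=0$, and that $\lambda_*:H_1(S)\to H_1(S;\Gamma A)$ is injective. Since $H_4(S)=0$, part (b) applies. Take $K$ to be a spine of the punctured space form $S^3/S$, so that $J=I^*$.

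If $S$ is cyclic, then $J\cong I$, and $H_2(S;\Gamma J)=0$ by (5) and (12). If $S$ is quaternion, then $H^3(S;\mathbb F_2)$ is spanned by products of classes of degree one, and all such products of length at least four vanish. So $Sq^2$ vanishes on $H^3(S;\mathbb F_2)$. In both cases $R\cong R(S)=0$.

The other two assertions are invariant under stabilization. For ∂ this is Lemma 5.1. For $\lambda_*$ it holds because λ changes by an element of a free summand. By (10), we may take $M=M_0$.

Write $A=J\oplus J'$ with $J'=\ker\rho_*$. The summands have equal rank, since $\chi(M_0)=2$. The $\Gamma J$-component of λ is zero, since $H_4(\widetilde K)=0$. So $\lambda=\lambda_1+\lambda_2$, with $\lambda_1\in J\otimes J'$ and $\lambda_2\in\Gamma J'$.

By unimodularity, $\lambda_1$ identifies $J'$ with $J^*=I$. Since $J$ is a syzygy of $\mathbb Z$, the element $\lambda_1$ induces an isomorphism $H_1(S)\cong H_1(S;J\otimes J')$.

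Inverting the block matrix of λ shows that $-\lambda_2$ is the intersection form on $J$. Let $j$ be the generator of $J=\Lambda/\mathbb Z\Sigma$, and let $t\in S$ be the involution. The coefficient of $[1,t]$ in $\lambda_2\in\Gamma I\subset\Gamma\Lambda$ is $-j\cdot tj$. This is even, because $t$ acts freely on the intersection points of a generic sphere with its $t$-translate. By (5) and (12), $\lambda_2$ induces zero on $H_1(S)$.

Thus $\lambda_*$ is injective with image $H_1(S;J\otimes J')$, and this subgroup dies in $H_1(S;\pi_3M)$. The map $H_1(S;I\otimes I)\to H_1(S;\Gamma I)=H_1(S;\Gamma\Lambda)$ is also zero, because it factors through $H_1(S;\Lambda\otimes\Lambda)=0$.

Since $k\cap H_5(S)=H_2(S;J)$, we may choose $m\in H_2(S;J')$. Then $x\cap m$ lies in $H_1(S;J\otimes J')\oplus H_1(S;J'\otimes J')$. So (b) gives $\partial=0$.

**Step 2: general π.** Let $M'\to M$ be the covering with group $S$. It has odd degree, so transfer is injective on $V_\pi$, on $H_1(\pi;\pi_3M)$, and on the 2-part of $H_1(\pi)$. The pinch map on $v$ lifts to the pinch map on the transfer of $v$. The class $\partial x$ transfers to $\partial(x|_S)$. By Step 1, $R=0$, $\partial=0$, and $\lambda_*$ is injective at 2.

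**Step 3: counting.** Complete all modules at 2. By Swan [Sw], the 2-period of π divides 4. Also, $H_2(\pi)$ and $H_4(\pi)$ have odd order. Hence $h_2=h_1$ and $h_3=1$, and §5.3 gives
$$\dim V_\pi=\chi-1+h_1+\epsilon(h_1-1).\tag{13}$$

The extension (6) splits at 2, since $\operatorname{Ext}^1_\Lambda(Y,J)\cong H_4(\pi)$. By periodicity, $J$ and $Y$ agree with $I^*$ and $I$ up to projective summands. Projective modules over the 2-adic group ring are determined by their characters, and Krull–Schmidt cancellation holds. Comparing characters gives
$$A\cong I\oplus I^*\oplus\Lambda^{\chi-2}.$$

We have $H_1(\pi;I\otimes I^*)\cong H_1(\pi)$. Also, $H_1(\pi;\pi_3M)$ is the cokernel of the injection $\lambda_*$. By (5) and (12),
$$|H_1(\pi;\pi_3M)|=2^{(r-1)(\chi-1)}\,|H_1(\pi;\Gamma I^*)|.\tag{14}$$

The kernel of $\Gamma\Lambda\to\Gamma I^*$ is generated by $\gamma(\Sigma)$ and the free submodule $[\Sigma,\Lambda]$, which has index two in it. Tate homology therefore gives an exact sequence
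$$H_1(\pi;\mathbb F_2)\xrightarrow{\tau}\bigoplus_tH_1(\langle t\rangle)\to H_1(\pi;\Gamma I^*)\to\mathbb F_2\to0.$$
The component of $\gamma(\Sigma)$ in $\mathbb Z[\pi/\langle t\rangle]$ is the sum of all cosets. So the components of τ are induced by the transfers $H_1(\pi)\to\langle t\rangle$. Each factors through the transfer $g\mapsto g^{|S|/2}$ of a Sylow subgroup containing $t$.

For quaternion $S$ this map is trivial, so $\tau=0$. For cyclic $S$, Burnside's theorem gives a normal 2-complement. Then $h_1=1$, the transfer to $S$ is onto, and τ has rank one.

Thus $|H_1(\pi;\Gamma I^*)|$ equals $2^{r}$ in the quaternion case and $2^{r-1}$ in the cyclic case. Together with (13) and (14), this proves (c). ∎

## 6. Proof of Theorem 3

If π has odd order, then $H_1(\pi;\pi_3M)=0$ by §5.1. Also $V_\pi$ injects into $H_2(M;\mathbb F_2)$, so $R=0$. The result follows from Theorem 1.

Now let π be infinite. It is one-ended, and $H^i(\pi;\Lambda)=0$ for $0\le i\le3$. The module $Y$ of (6) has the free resolution
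$$0\to C_4\to C_3\to C_2\to Y\to0.$$
It follows that $H^0(\pi;Y)=H^1(\pi;Y)=0$. Since $Y/A\subset C_1$ has no invariants, $H^1(\pi;A)=0$. Hence $\mathcal K(M)=\mathcal L$.

**Claim.** *The map $H_n(\pi;\Gamma J)\to H_n(\pi;\Gamma A)$ is an isomorphism for $n\ge1$.*

For $n\geq1$, Poincaré duality gives
$$H_n(\pi;Y\otimes Y)=H_{n+2}(M;Y)\cong H^{2-n}(\pi;Y)=0.$$
The two sequences (3), with $X$ and $F$ both equal to the present $Y$, then give $H_n(\pi;\Gamma Y)\cong H_{n+2}(\pi;S^2Y)$. There is an exact sequence $0\to S^2Y\to\Gamma Y\to Y/2\to0$, and $Y/2$ has projective dimension at most 3. So $H_n(\pi;\Gamma Y)$ injects into $H_{n+2}(\pi;\Gamma Y)$ for every $n\ge1$.

These groups vanish for large $n$. To see this, apply the filtration of §2 first to $C_4\subset C_3$ and then to $dC_3\subset C_2$, using that each $\Gamma C_i$ is free. Hence $H_n(\pi;\Gamma Y)=0$ for all $n\ge1$.

Also $H_n(\pi;J\otimes Y)\cong H_{n+3}(\pi;Y)=0$ for $n\ge1$. The filtration of $\Gamma(A\oplus C_2)$ given by (6) now proves the Claim.

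Next we choose a map $K\to M$ from a finite 2-complex to which Lemma 4.1 applies. If $\widetilde M$ is spin, take the 2-skeleton.

Otherwise, enlarge the CW model by a cancelling pair of 2- and 3-cells, so that its 2-skeleton is $K\vee S^2$ with $w(S^2)=1$. Change the inclusion of $K$ on each 2-cell by a multiple of this sphere, so that $w$ pulls back to zero. This amounts to a self-equivalence of $K\vee S^2$. The extra free summand of $\pi_2$ does not affect $H_n(\pi;\Gamma-)$ for $n\ge1$. So in both cases the Claim holds for $K\to M$.

Compare the sequences of Lemma 3.1 for $K$ and $M$. By Lemma 4.1(ii), the first map of the sequence for $K$ is zero and the last map has a section. By the Claim for $n=2$ and $n=1$, the same holds for $M$. With Lemma 2.1 this gives
$$T(M)\cong V_\pi\oplus H_7(\pi;\mathbb F_2).$$

Finally, $T(M)$ is generated by $\iota(V_\pi)$ and the image of $T(K)$. So every boundary $b\Phi(g,h')$ comes from a 2-complex, and the last term of (7) vanishes. Thus Φ is an isomorphism of groups. ∎

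## 7. Proof of Theorem 4

Let
$$M=(S^2\times S^2)\big/\big((y,z)\sim(-y,\operatorname{diag}(-1,1,1)z)\big).$$
This is the sphere bundle of $L\oplus\mathbb R^2$ over $\mathbb{RP}^2$, where $L$ is the tautological line bundle. Its stable tangent bundle is $4L$, so it is spin. The module $A$ is the sum of two sign representations. Hence $H^2(\pi;A)=0$, and a based self-map acting trivially on π and $A$ lies in $\mathcal K(M)$.

By Theorem 2(c), $|\mathcal K(M)|=16$ and $R=0$. In particular, $p_a\ne1$ for $a=[S^2\times\mathrm{pt}]$.

Define $g[y,z]=[y,\operatorname{diag}(-1,-1,1)z]$, and take a base point in the fixed section $z=e_3$. Then $g\in\mathcal K(M)$. The group $S^3$ acts on $M$ by rotating $y$, and this action commutes with $g$. For a based map $q:M\to S^3$, put $f_q(u)=q(u)\cdot u$. Since $q$ is null-homotopic on the 2-skeleton, $f_q\in\mathcal K(M)$. Moreover,
$$g^{-1}f_q\,g=f_{q\circ g}.$$

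Let $q$ be the Pontryagin–Thom map of a framing of a circle $\mathbb{RP}^1\times\{e_3\}$ missing the base point. The map $g$ fixes this circle and acts on its normal bundle $L\oplus L\oplus\mathbb R$ by $(1,-1,-1)$. In a trivialization of $L\oplus L$, the automorphism $(1,-1)$ is reflection in a line that makes a half turn. That is a fixed reflection composed with a full rotation. So $g$ changes the framing by the generator of $\pi_1SO(3)$.

Therefore $q\circ g$ is homotopic to $q$ modified on a small disc by $\eta:S^4\to S^3$. The orbit map $S^3\to M$ represents $a\eta$. So $f_{q\circ g}$ is $f_q$ modified on a disc by $a\eta^2$, that is,
$$g^{-1}f_q\,g=f_q\,p_a\ne f_q.$$
Thus $\mathcal K(M)$ is nonabelian. The braid map has an abelian source and has image $\mathcal K(M)$, so it is not a homomorphism. ∎
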